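\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Example}[Th]{Example}
\newtheorem{Def}[Th]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}
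\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ill}{\operatorname{ill}}

\begin{document}

\title{Partitions, illumination and toric residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toric residues, semi-ample degrees, partition matrices, illumination number}
\subjclass[2020]{Primary 14M25; Secondary 52B20, 52C17}

\begin{abstract}
Khetan and Soprounov proved that compatible partitions of $n+1$ lattice polytopes in $\R^n$, each into $n+1$ parts, give a determinant with constant toric residue. We allow any number of parts and any multilinear expression. For essential polytopes we determine exactly when the residue is constant, and we compute it as a topological degree. Residue one can always be reached with no more parts than the illumination number of each polytope, and for no polytope can this bound be lowered. The number of parts needed in dimension $n$ is therefore $2^{n+o(n)}$. We also answer the question of Khetan and Soprounov whether their determinants suffice for full-dimensional polytopes: this is so if and only if $n\leq 2$. In high dimension exponentially many determinants are needed on an open set of families.
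\end{abstract}

\maketitle

\section{Introduction}

The toric residue was introduced by Cox \cite{Cox} and extended to arbitrary degrees by Cattani, Cox and Dickenstein \cite{CCD}. It enters formulas for sparse resultants \cite{CDS, DK}, mirror symmetry \cite{BM}, and the toric Euler--Jacobi theorem \cite{DD}.

Let $P_0,\dots,P_n\subset\R^n$ be the polytopes of $n+1$ semi-ample degrees on a complete toric variety $X$ of dimension $n$, and let
$$f_i=\sum_{u\in A_i}c_{iu}t^u,\qquad A_i=P_i\cap\Z^n,\quad 0\leq i\leq n.$$
If the homogenizations of the $f_i$ have no common zero on $X$, then every Laurent polynomial $h$ supported in the interior of $P=P_0+\dots+P_n$ has a toric residue $\Res_f(h)$. The residue vanishes identically unless the family is \emph{essential}, that is, $\dim\sum_{i\in I}P_i\geq|I|$ for all $I\subsetneq\{0,\dots,n\}$ \cite[Theorem 3.2]{KS}. So we lose nothing by assuming throughout that $\dim P=n$. For full-dimensional $P_i$ the ideal of the system has codimension one in the critical degree \cite{CD}, and one element of known non-zero residue determines the whole map.

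Such elements have traditionally been determinants of size $n+1$. Examples are the toric Jacobian \cite{Cox}, the determinants attached to cones and flags for ample degrees \cite{CCD, DK}, those attached to colorings of the fan \cite{Sop}, and the toric Sylvester forms of Bus\'e and Checa, which are defined under a positivity hypothesis on $X$ \cite{BC}. The work closest to ours is that of Khetan and Soprounov. They split each $f_i$ into $n+1$ partial sums $f_{ij}$ by partitioning $A_i$. Their main result \cite[Theorem 1.1]{KS} is that $\det(f_{ij})$ has constant integer residue, provided that the partitions are induced from partitions of the vertices and all terms of the determinant are supported in $\inter P$. Such a collection of partitions is called a \emph{partition matrix}.

We extend this theorem to a necessary and sufficient condition. Take arbitrary partitions into non-empty parts, and the corresponding partial sums:
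$$A_i=\bigsqcup_{j\in J_i}M_{ij},\qquad f_{ij}=\sum_{u\in M_{ij}}c_{iu}t^u.$$
By a \emph{form} we mean a multilinear polynomial with complex coefficients
$$w=\sum_{j_0\in J_0,\dots,j_n\in J_n}w(j_0,\dots,j_n)\,y_{0j_0}\cdots y_{nj_n}.$$
Let $h_w$ be the result of substituting $f_{ij}$ for $y_{ij}$. We call $w$ \emph{compatible} if $h_w$ is supported in $\inter P$ for all $f$, or equivalently if
$$w(j_0,\dots,j_n)\neq0\quad\Longrightarrow\quad M_{0j_0}+\dots+M_{nj_n}\subset\inter P.$$
We call $w$ \emph{balanced} if it vanishes on the subspace $\sum_{j}y_{0j}=\dots=\sum_jy_{nj}=0$. In Section~\ref{S:degree} we attach to a compatible balanced form a \emph{degree} $\deg(w)$. It depends only on $w$ and the combinatorics of the partitioned polytopes, and it is an integer if $w$ has integer coefficients.

\begin{Th}\label{T:main}
Let $w$ be a compatible form for any partitions of $A_0,\dots,A_n$.
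\begin{enumerate}
\item If $w$ is balanced, then $\Res_f(h_w)=\deg(w)$ for every $f$ without common zeros on $X$.
\item Conversely, if the family is essential and $\Res_f(h_w)$ does not depend on $f$, then $w$ is balanced.
\end{enumerate}
\end{Th}

A square matrix with zero row sums is singular, so the determinant is balanced. Thus part (1) contains \cite[Theorem 1.1]{KS}, with the hypothesis on vertices removed.

Partition matrices of residue $\pm1$ do not exist for all essential families \cite[Proposition 8.3]{KS}, and one may ask how many parts are really needed. A vector $\ell$ \emph{illuminates} a point $u$ of a polytope $Q$ if $u+\e\ell$ lies in the relative interior of $Q$ for all small $\e>0$. The \emph{illumination number} $\ill(Q)$ is the least number of vectors that together illuminate all points of $Q$ \cite{Bo}.

\begin{Th}\label{T:ill}\leavevmode
\begin{enumerate}
\item For every essential family there are partitions of the $A_i$ into at most $\ill(P_i)$ parts and a compatible form $w$, with coefficients $0,\pm1$, such that $h_w$ has constant residue $1$.
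\item Every lattice polytope $Q$ of positive dimension is lattice isomorphic to the member $P_0$ of an essential family in which any compatible form with non-zero constant residue requires at least $\ill(Q)$ parts of $A_0$.
\end{enumerate}
\end{Th}

In particular, the assertion that $2^{\dim P_i}$ parts always suffice is equivalent to the Hadwiger--Boltyanski conjecture $\ill(Q)\leq2^{\dim Q}$ for lattice polytopes. A recent bound of Gorodzha \cite{Go} gives an unconditional statement.

\begin{Cor}\label{C:parts}
Let $k(n)$ be the least $k$ such that every essential family in $\R^n$ has a compatible form of constant residue $1$ with at most $k$ parts in each polytope. Then
$$2^n\leq k(n)\leq(1+o(1))\,2^n\,n\log n.$$
\end{Cor}

The families in Theorem~\ref{T:ill}(2) contain segments, as do the exceptional families of \cite{KS}. Three two-dimensional polygons always have a partition matrix of residue $\pm1$ \cite[Theorem 8.2]{KS}. Khetan and Soprounov also found one for every quadruple of simplices in $\R^3$ that they tested, and they raised the possibility that full-dimensional families are never exceptional \cite[Section 9]{KS}. This fails in every dimension $n\geq3$, already for simplices, and for a wider class of determinants. By a \emph{weighted determinant} we mean an expression
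$$h=\det\Big(\sum_{u\in A_0}c_{0u}t^u\,b_{0u},\ \dots,\ \sum_{u\in A_n}c_{nu}t^u\,b_{nu}\Big)$$
with fixed vectors $b_{iu}\in\C^{n+1}$. For a partition matrix the $b_{iu}$ are standard basis vectors, and for the toric Jacobian $b_{iu}=(1,u)$.

\begin{Th}\label{T:counter}
Let $n\geq3$ and $N=2n-2$. Consider the $n$-dimensional simplices
\begin{align*}
P_0&=\conv\big(3e_1,\dots,3e_n,\ 2(e_1+\dots+e_n)\big),\\
P_i&=\conv\big(\{Ne_i,-Ne_i\}\cup\{e_j:j\neq i\}\big),\qquad 1\leq i\leq n.
\end{align*}
No weighted determinant supported in $\inter P$ has non-zero constant residue. In particular, every partition matrix for this family has residue zero.
\end{Th}

In high dimension the failure is exponential and survives perturbation.

\begin{Th}\label{T:stable}
For all large $n$ there are $n+1$ rational $n$-dimensional polytopes with the following property. Move their vertices to any sufficiently close rational points, and dilate the results to lattice polytopes $P_0,\dots,P_n$. If a compatible form $w$ has non-zero constant residue, then $A_0$ has at least $1.02^n$ parts, and $h_w$ is not a sum of fewer than $1.02^n/(n+1)$ weighted determinants.
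\end{Th}

The proof in \cite{KS} reduces to monomials through the Global Transformation Law, which is tied to determinants. We instead treat the quotients $f_{ij}/f_i$ as algebraic partitions of unity. They turn cochains of a finite simplicial complex into \v Cech cochains on $X$, so the residue can be computed in that complex. The lower bounds all come from evaluating the residue on one binomial system.

Section~\ref{S:prelim} collects the facts on residues that we use. Section~\ref{S:degree} defines the degree of a form, and Section~\ref{S:main} proves Theorem~\ref{T:main}. Section~\ref{S:ill} contains the proofs of Theorem~\ref{T:ill} and Corollary~\ref{C:parts}, and Section~\ref{S:full} those of Theorems~\ref{T:counter} and~\ref{T:stable}. Section~\ref{S:further} lists what remains open.

\section{Preliminaries}\label{S:prelim}

For a polytope $Q$ and $v\in\R^n$, let $Q^v$ be the face on which $\langle\cdot,v\rangle$ is minimal. Thus $Q^0=Q$. If $u_i\in P_i$, then $u_0+\dots+u_n\in P^v$ if and only if $u_i\in P_i^v$ for all $i$. We write $\T=(\C^*)^n$ and $\one=(1,\dots,1)$.

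\subsection{Toric residue}
The fan of $X$ refines the normal fan of every $P_i$. Let $F_i$ be the homogenization of $f_i$, and let $f_i^v$ be the sum of the terms of $f_i$ with exponents in $P_i^v$. Some of the $F_i$ have a common zero outside $\T$ exactly when the corresponding $f_i^v$ have a common zero in $\T$ for some $v\neq0$.

Suppose that the sets $U_i=\{F_i\neq0\}$ form a cover $\cU$ of $X$. For $h$ supported in $\inter P$, the residue $\Res_f(h)$ is the trace of the class in $H^n(X,\widehat\Omega^n_X)$ of the \v Cech cocycle
$$\frac{h}{f_0\cdots f_n}\,\frac{dt}{t},\qquad\text{where}\quad\frac{dt}{t}=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}.$$
This is the residue of the homogeneous polynomial of critical degree that corresponds to $h$. Refining the fan does not change it \cite[Proposition 2.1]{KS}. We therefore take $X$ smooth and projective, with a fan that also refines the fan of $\mathbb P^n$. Signs are normalized as usual: if every $P_i$ is the standard simplex, then
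\begin{equation}\label{e:norm}
\Res_{(1,t_1,\dots,t_n)}(t_1\cdots t_n)=1.
\end{equation}

Suppose in addition that the common zeros of $F_1,\dots,F_n$ are simple and form a finite set $V\subset\T$. Then \cite[Theorem 0.4]{CCD} gives
\begin{equation}\label{e:local}
\Res_f(h)=\sum_{x\in V}\frac{h(x)}{f_0(x)\Jac(x)},\qquad\Jac=\det\Big(t_k\frac{\p f_i}{\p t_k}\Big)_{1\leq i,k\leq n}.
\end{equation}

\subsection{A resolution of the canonical sheaf}
Let $R$ be the polytope of an ample divisor on $X$, and let $X_\G$ be the orbit closure corresponding to a face $\G$ of $R$. Orient the faces, giving $R$ the standard orientation and the vertices the positive one, and let $[\G:\G']$ be the incidence numbers. Put
$$\cE^q=\bigoplus_{\codim\G=q}\cO_{X_\G},\qquad 0\leq q\leq n.$$
The restriction maps, multiplied by $[\G:\G']$, define a differential $d:\cE^q\to\cE^{q+1}$. Multiplication by $dt/t$ identifies the ideal sheaf of $X\setminus\T$ with $\Omega^n_X$, and we obtain a sequence
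\begin{equation}\label{e:ishida}
0\to\Omega^n_X\to\cE^0\to\cE^1\to\dots\to\cE^n\to0.
\end{equation}
This is one of Ishida's complexes \cite[Section 3.2]{Oda}. It is exact because on each chart $\C^n$ the complex $\cE^\bullet$ is, up to signs, the tensor product of $n$ copies of the surjection $\C[x]\to\C[x]/(x)$. The global sections of $\cE^\bullet$ form the cellular chain complex of $R$.

\section{Partition complex and degree of a form}\label{S:degree}

\subsection{Partition complex}
Let $K=J_0*\dots*J_n$ be the join of the discrete sets $J_i$. Its vertices are the pairs $(i,j)$ with $j\in J_i$. Its simplices are the sets of vertices with distinct $i$, and we orient them by increasing $i$. A form is the same thing as an $n$-cochain of $K$ with complex coefficients. For $v\in\R^n$ put
$$J_i^v=\{j\in J_i:M_{ij}\cap P_i^v\neq\emptyset\},\qquad K^v=J_0^v*\dots*J_n^v,\qquad L=\bigcup_{v\neq0}K^v.$$
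The sets $J_i^v$ carry the same information as the coloring matrices of \cite{KS}. Each $K^v$ is a join of $n+1$ non-empty sets, so it is $(n-1)$-connected.

\begin{Lemma}\label{L:dictionary}
A form is compatible if and only if it vanishes on the simplices of $L$. It is balanced if and only if it vanishes on the $n$-cycles of $K$, that is, if and only if it is a coboundary.
\end{Lemma}

\begin{proof}
The set $M_{0j_0}+\dots+M_{nj_n}$ meets $P^v$ exactly when $j_i\in J_i^v$ for all $i$. This gives the first claim. The augmented chain complex of $K$ is the tensor product of the summation maps $\C^{J_i}\to\C$. Hence the space of $n$-cycles is the tensor product of their kernels, which gives the second claim.
\end{proof}

\subsection{Degree}
In this subsection $R$ is any $n$-dimensional polytope whose normal fan refines that of $P$. For a face $\G=R^v$ the complex $K_\G=K^v$ depends only on $\G$, and $\G'\subset\G$ implies $K_{\G'}\subset K_\G$. The next definition is modeled on Soprounov's combinatorial degree \cite{Sop}, which in turn derives from the combinatorial coefficients of Gelfond and Khovanskii \cite{GKh}.

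\begin{Def}
A continuous map $\phi:R\to K$ is \emph{characteristic} if $\phi(\G)\subset K_\G$ for all faces $\G$. It sends $\p R$ to $L$, so it defines a class $\phi_*[R]\in H_n(K,L;\Z)$. The \emph{degree} of a compatible balanced form $w$ is
$$\deg(w)=\langle w,\phi_*[R]\rangle.$$
\end{Def}

\begin{Lemma}\label{L:halfspace}
Let $g:\p R\to\R^n\setminus\{0\}$ be continuous, with $\langle g(x),v\rangle\leq0$ whenever $v\neq0$ and $x\in R^v$. Then $g$ has degree $1$.
\end{Lemma}

\begin{proof}
Fix $x_0\in\inter R$. For $v\neq 0$ and $x\in R^v$ we have $\langle x-x_0,v\rangle<0$. So the linear homotopy from $g(x)$ to $x-x_0$ avoids the origin.
\end{proof}

\begin{Prop}\label{P:degree}
Cellular characteristic maps exist, and $\deg(w)$ depends neither on $\phi$ nor on $R$.
\end{Prop}

\begin{proof}
We build $\phi$ face by face. If $\dim\G=k$, the $k$-skeleton of $K_\G$ is $(k-1)$-connected, so the map already defined on $\p\G$ extends to a map from $\G$ to this skeleton. In the same way, the restrictions to $\p R$ of two characteristic maps are homotopic in $L$, because $\dim(\G\times[0,1])\leq n$ for every proper face $\G$.

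Write $w=\delta\eta$. Then $\eta|_L$ is a cocycle, and
\begin{equation}\label{e:boundary}
\langle w,\phi_*[R]\rangle=\langle\eta|_L,\phi_*[\p R]\rangle.
\end{equation}
This proves independence of $\phi$.

Since faces are convex, there is a continuous map $\psi:R\to P$ with $\psi(R^v)\subset P^v$ for all $v$. Applying Lemma~\ref{L:halfspace} to $\psi-p$ with $p\in\inter P$ gives $\psi_*[R]=[P]$. If $\phi$ is characteristic on $P$, then $\phi\circ\psi$ is characteristic on $R$. Hence $R$ and $P$ give the same degree.
\end{proof}

\subsection{Forms from vector configurations}
Assign a vector $a_{ij}\in\R^n$ to each vertex of $K$, and extend linearly over simplices to a map $\lambda:K\to\R^n$. Define
$$w_\lambda(j_0,\dots,j_n)=\operatorname{sign}\det\begin{pmatrix}1&\cdots&1\\a_{0j_0}&\cdots&a_{nj_n}\end{pmatrix}$$
if $0\in\conv(a_{0j_0},\dots,a_{nj_n})$, and $w_\lambda(j_0,\dots,j_n)=0$ otherwise. Simplices of this kind, and degree arguments about them, are familiar from the colorful Carath\'eodory theorem \cite{Ba, BaM}.

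\begin{Lemma}\label{L:vectors}
Suppose that $\lambda$ has no zero on $L$ and none on the $(n-1)$-skeleton of $K$. Then $w_\lambda$ is compatible and balanced, and $\deg(w_\lambda)$ is the degree of the map $\lambda\circ\phi:\p P\to\R^n\setminus\{0\}$.
\end{Lemma}

\begin{proof}
If the image of an $n$-simplex contains $0$, then by Carath\'eodory's theorem it is non-degenerate and has $0$ in its interior. So for every $n$-chain $z$, the number $\langle w_\lambda,z\rangle$ is the class of $\lambda_*z$ in $H_n(\R^n,\R^n\setminus\{0\};\C)=\C$. This class is zero if $z$ lies in $L$. It is also zero if $z$ is a cycle, since $H_n(\R^n)=0$. If $z$ represents $\phi_*[P]$, it is the stated degree.
\end{proof}

\begin{Example}\label{Ex:det}
Let $J_i\subset\{0,\dots,n\}$ and $a_{ij}=a_j$, where $a_0,\dots,a_n$ are the vertices of a positively oriented simplex $\Delta$ with $0$ in its interior. Then $w_\lambda=\det(y_{ij})$, where $y_{ij}=0$ for $j\notin J_i$. The hypothesis of Lemma~\ref{L:vectors} holds exactly when this form is compatible. So the degree of a partition matrix is that of the map $\lambda\circ\phi:\p P\to\p\Delta$.

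In particular, let each $P_i$ be the standard simplex, with vertices $e_0=0,e_1,\dots,e_n$ and barycenter $b$. Take $M_{ij}=\{e_j\}$ and $a_j=e_j-b$. Then $\lambda(K^v)=\Delta^v$, so the determinant is compatible, and its degree is $1$ by Lemma~\ref{L:halfspace}.
\end{Example}

\section{Residue of a compatible form}\label{S:main}

\subsection{Balanced forms}

\begin{proof}[Proof of Theorem~\ref{T:main}(1)]
Take $X$, $R$ and $\cU$ as in Section~\ref{S:prelim}. We compare two double complexes,
$$\cA^{p,q}=\bigoplus_{\codim\G=q}C^p(K_\G;\C)\qquad\text{and}\qquad\cB^{p,q}=\check C^p(\cU,\cE^q).$$
In each, $\delta$ denotes the simplicial or \v Cech coboundary, and $d$ is restriction multiplied by incidence numbers. The two differentials commute, and the total differential is $\delta+(-1)^pd$.

\emph{Step 1: a map $\cA\to\cB$.} The function $g_{ij}=f_{ij}/f_i$ is regular on $U_i$, and $\sum_jg_{ij}=1$. If $\G=R^v$, the homogenization of a monomial $t^u$ with $u\in A_i$ vanishes on $X_\G$ unless $u\in P_i^v$. Hence $g_{ij}$ vanishes on $X_\G\cap U_i$ unless $(i,j)$ is a vertex of $K_\G$. For $\alpha\in C^p(K_\G;\C)$ and $i_0<\dots<i_p$ put
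$$\Phi(\alpha)_{i_0\dots i_p}=\sum_{j_0,\dots,j_p}\alpha\big((i_0,j_0),\dots,(i_p,j_p)\big)\,g_{i_0j_0}\cdots g_{i_pj_p}\big|_{X_\G},$$
where the sum is over simplices of $K_\G$. The vanishing of the $g_{ij}$ shows that $\Phi$ commutes with $d$. It commutes with $\delta$ as well. Indeed, in the term of $\Phi(\delta\alpha)$ that omits the $k$-th vertex, summation over $j_k$ produces the factor $\sum_{j_k}g_{i_kj_k}=1$. Note that
$$\Phi(w)=\frac{h_w}{f_0\cdots f_n}\in\cB^{n,0}.$$

\emph{Step 2: moving $w$ to the vertices of $R$.} Put $w_0=w\in\cA^{n,0}$. By Lemma~\ref{L:dictionary} we have $dw_0=0$ and $w_0=\delta\eta_0$ for some $\eta_0$. Suppose that $w_q=\delta\eta_q\in\cA^{n-q,q}$ and $dw_q=0$. Set $w_{q+1}=d\eta_q$. Then $dw_{q+1}=0$ and $\delta w_{q+1}=dw_q=0$. If $q+1<n$, then $w_{q+1}=\delta\eta_{q+1}$ for some $\eta_{q+1}$, since the $K_\G$ are $(n-1)$-connected.

We end with $w_n\in\cA^{0,n}$. Its component at a vertex $\G$ of $R$ is a $0$-cocycle on the connected complex $K_\G$, hence a constant $a_\G$. In the total complex $w_0$ is cohomologous to $\pm w_n$, with a sign that depends only on $n$.

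Let $\phi:R\to K$ be a cellular characteristic map, and let $z_\G\in C_{\dim\G}(K_\G;\Z)$ be the image of the cell $\G$. Then $\p z_\G=\sum_{\G'}[\G:\G']z_{\G'}$. Therefore
$$\sum_{\codim\G=q}\langle w_{q,\G},z_\G\rangle=\sum_{\codim\G=q}\langle\eta_{q,\G},\p z_\G\rangle=\sum_{\codim\G'=q+1}\langle w_{q+1,\G'},z_{\G'}\rangle.$$
Chaining these equalities for $q=0,\dots,n-1$ gives $\deg(w)=\sum_\G a_\G$.

\emph{Step 3: taking the trace.} For any open cover there is a natural map from the total cohomology $H^n(\cB)$ to the hypercohomology $\mathbb H^n(X,\cE^\bullet)$. By \eqref{e:ishida} the latter is $H^n(X,\Omega^n_X)$. The image of $\Phi(w)$ is the class whose trace is $\Res_f(h_w)$. By Steps 1 and 2 it is also the image of $\pm\Phi(w_n)$.

Now $\Phi(w_n)$ is the \v Cech $0$-cocycle of the global section $(a_\G)$ of $\cE^n$. So its class is the image of $(a_\G)$ under the natural map
$$H_0(R;\C)=H^n\big(H^0(X,\cE^\bullet)\big)\longrightarrow\mathbb H^n(X,\cE^\bullet),$$
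which does not involve the cover. The class of $(a_\G)$ in $H_0(R;\C)=\C$ is $\sum_\G a_\G$. Hence
$$\Res_f(h_w)=\kappa\deg(w),$$
where the constant $\kappa$ depends on $X$ but not on the $P_i$, the partitions, $w$ or $f$.

The fan of $X$ refines that of $\mathbb P^n$, so we may compute $\kappa$ from the standard simplices of Example~\ref{Ex:det}, with $f=(1,t_1,\dots,t_n)$. There $\deg(w)=1$ and $h_w=t_1\cdots t_n$. By \eqref{e:norm}, $\kappa=1$.
\end{proof}

\subsection{The converse}
We show that an unbalanced form gives the residue a pole. The dimension count below is of the kind used for sparse resultants in \cite{St}.

\begin{proof}[Proof of Theorem~\ref{T:main}(2)]
Let $W$ be the vector space of systems $f$ with $f_i(\one)=0$ for all $i$. For $x\in\T$, let $I(x)$ be the set of $i$ such that $x^u$ takes the same value for all $u\in A_i$. The points with $I(x)=\{0,\dots,n\}$ form a group $G$, which is finite because $\dim P=n$. We claim that for generic $f\in W$:
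\begin{enumerate}
\item[(a)] the set of common zeros of $f_0,\dots,f_n$ in $\T$ is $G$;
\item[(b)] the common zeros of $F_1,\dots,F_n$ are simple and form a finite set $V\subset\T$.
\end{enumerate}

Clearly $G$ consists of common zeros. Let $I$ be a proper subset of $\{0,\dots,n\}$. The points with $I(x)=I$ form a set of dimension at most $n-\dim\sum_{i\in I}P_i\leq n-|I|$. Vanishing at such a point imposes $n+1-|I|$ independent linear conditions on $W$, one for each $i\notin I$. So a generic $f\in W$ vanishes at none of these points, which proves (a).

Among all tuples $(f_1,\dots,f_n)$, condition (b) is Zariski open and invariant under translations of $\T$. It holds generically by Bertini's theorem, since the linear systems are base point free. The number of zeros is then the normalized mixed volume of $P_1,\dots,P_n$, which is positive for an essential family. Translating one zero to $\one$ shows that (b) holds somewhere on $W$, and hence generically on $W$.

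Fix such an $f$ and a point $u\in A_0$. Replace $f_0$ by $f_0+\e t^u$. For small $\e\neq0$ the new system has no common zero, and \eqref{e:local} applies. By (a), the terms with $x\in V\setminus G$ stay bounded as $\e\to0$. The terms with $x\in G$ are all equal, because translation by $x$ multiplies all monomials with exponents in $A_i$ by one common scalar. Hence the residue is
$$\frac{|G|\,h_w(\one)}{\e\,\Jac(\one)}+O(1),$$
where $h_w$ is formed from the unperturbed system. Since the residue is constant, $h_w(\one)=0$. This holds for generic $f\in W$, and so for all $f\in W$. The map $f\mapsto(f_{ij}(\one))$ sends $W$ onto the subspace $\sum_jy_{0j}=\dots=\sum_jy_{nj}=0$. Thus $w$ is balanced.
\end{proof}

We can now say which partitions are of any use.

\begin{Cor}
Partitions of an essential family admit a compatible form with non-zero constant residue if and only if $\phi_*[\p P]\neq0$ in $H_{n-1}(L;\C)$.
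\end{Cor}

\begin{proof}
The compatible balanced forms are the $\delta\eta$ for which $\eta|_L$ is a cocycle, and every cocycle of $L$ extends to a cochain of $K$. Now apply Theorem~\ref{T:main} and \eqref{e:boundary}.
\end{proof}

\begin{Rem}
Nothing is gained by dropping multilinearity. Suppose a polynomial in the $f_{ij}$ is always supported in $\inter P$ and has constant residue. Rescaling the $f_i$ separately shows that its multilinear component has the same residue.
\end{Rem}

\section{Illumination and the number of parts}\label{S:ill}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{T:ill}(1)]
Let $E_i$ be the linear subspace parallel to $P_i$. Choose $\ill(P_i)$ vectors $\ell_{ij}\in E_i$ that illuminate $P_i$. Partition $A_i$ so that $\ell_{ij}$ illuminates all points of $M_{ij}$, and discard empty parts. This property survives small changes of $\ell_{ij}$ within $E_i$.

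By Rado's theorem \cite{Ra}, linearly independent vectors can be chosen, one from each of a list of subspaces, provided that any $k$ of the subspaces span dimension at least $k$, for every $k$. Since the family is essential, this applies to any $n$ of the $E_i$. After a generic perturbation, any $n$ of the vectors $\ell_{ij}$ with distinct $i$ are therefore linearly independent.

Put $a_{ij}=-\ell_{ij}$. Then $\lambda$ has no zero on the $(n-1)$-skeleton of $K$. If $j\in J_i^v$, then $\ell_{ij}$ points into $P_i$ from a point of $P_i^v$, so $\langle\ell_{ij},v\rangle\geq0$. Thus
\begin{equation}\label{e:half}
\langle\lambda(x),v\rangle\leq0\quad\text{for all }x\in K^v.
\end{equation}
A zero of $\lambda$ on $K^v$ lies in the interior of an $n$-simplex. By \eqref{e:half}, the $n+1$ vectors of that simplex are orthogonal to $v$. They span $\R^n$, so $v=0$. Hence $\lambda$ has no zero on $L$.

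By Lemma~\ref{L:vectors} the form $w_\lambda$ is compatible and balanced. Its degree is $1$ by \eqref{e:half} and Lemma~\ref{L:halfspace}. Theorem~\ref{T:main}(1) completes the proof.
\end{proof}

\subsection{A binomial test}
For $u_i\in A_i$, write $w(u_0,\dots,u_n)$ for the coefficient of $w$ at the parts containing these points. It is the coefficient of $c_{0u_0}\cdots c_{nu_n}t^{u_0+\dots+u_n}$ in $h_w$.

\begin{Def}
A \emph{frame} is a choice of distinct points $p_i^+,p_i^-\in A_i$ for $1\leq i\leq n$ with the following property: for every $v\neq0$ there is an $i\geq1$ such that $P_i^v$ is $\{p_i^+\}$ or $\{p_i^-\}$. Given a frame, a point $u\in A_0$ and a sign vector $s\in\{\pm1\}^n$, put
$$w_u(s)=w(u,p_1^{s_1},\dots,p_n^{s_n}),\qquad\cS(u)=\{s:\ u+p_1^{s_1}+\dots+p_n^{s_n}\in\inter P\}.$$
\end{Def}

The function $w_u$ depends only on the part that contains $u$.

\begin{Lemma}\label{L:test}
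Fix a frame, and let $w$ be a compatible form with non-zero constant residue. Then for every $u\in A_0$ the function $w_u$ is non-zero and is supported in $\cS(u)$.
\end{Lemma}

\begin{proof}
The statement on the support follows from compatibility. Take $f_0=t^u$ and $f_i=t^{p_i^+}-t^{p_i^-}$ for $i\geq1$. For each $v\neq0$ one of $f_1^v,\dots,f_n^v$ is a monomial, so all common zeros of $F_1,\dots,F_n$ lie in $\T$. By the definition of a frame, no $v\neq0$ is orthogonal to all the vectors $p_i^+-p_i^-$. Hence their determinant $D$ is non-zero. The common zeros are simple and form a group of order $|D|$. The function $h_w/(f_0\Jac)$ is constant on this group, and $\Jac(\one)=D$. By \eqref{e:local} the residue equals
$$\pm h_w(\one)=\pm\sum_s s_1\cdots s_n\,w_u(s).$$
So $w_u\neq0$.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{T:ill}(2)]
We may assume that $Q\subset\R^d$ is $d$-dimensional. Let $\nu_1,\dots,\nu_m$ be its primitive inner facet normals, and put $n=m+d$. Let $P_0$ be the image of $Q$ under
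$$x\mapsto(\langle x,\nu_1\rangle,\dots,\langle x,\nu_m\rangle,x_1,\dots,x_d).$$
It is lattice isomorphic to $Q$. Let $P_k=[-e_k,e_k]$ for $1\leq k\leq n$. The family is essential because no coordinate is constant on $P_0$. The points $p_k^\pm=\pm e_k$ form a frame.

Let $w$ have non-zero constant residue, and let $M$ be a part of $A_0$. By Lemma~\ref{L:test} there is one sign vector $s$ that lies in $\cS(u)$ for all $u\in M$. For each such $u$ and small $\e>0$ we have $u+(1+\e)s\in P_0+[-1,1]^n$. So there is a point $x_u\in P_0$ with
$$s_k(x_u-u)_k>0\quad\text{for all }k.$$
If $u$ lies on the $k$-th facet of $P_0$, then $u$ minimizes the $k$-th coordinate on $P_0$, and so $s_k=1$.

Fix one $u^*\in M$ and put $\ell=x_{u^*}-u^*$. This vector is parallel to $P_0$, and $\ell_k>0$ whenever the $k$-th facet meets $M$. Hence $\ell$ illuminates all of $M$. Taking one such vector for each part, we illuminate all vertices of $P_0$. A vector that illuminates a vertex also illuminates the relative interior of every face containing it. So there are at least $\ill(Q)$ parts.
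\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:parts}]
By \cite[Theorem 2]{Go}, every $d$-dimensional convex body has illumination number at most $2^d(d\log d+d\log\log d+O(d))$. Together with Theorem~\ref{T:ill}(1) this gives the upper bound.

For the lower bound take $P_0=[-1,1]^n$ and $P_k=[-e_k,e_k]$. For $n=2$ this is, up to scaling and translation, the family of \cite[Example 8.6]{KS}. Each vertex $u$ of the cube has $\cS(u)=\{-u\}$. By Lemma~\ref{L:test} the $2^n$ vertices lie in different parts.
\end{proof}

\section{Full-Dimensional Polytopes}\label{S:full}

A weighted determinant is $h_w$ for the partitions into single points and the form
$$w(u_0,\dots,u_n)=\det(b_{0u_0},\dots,b_{nu_n}).$$
So Lemma~\ref{L:test} applies to it.

\subsection{Dimensions three and higher}

\begin{proof}[Proof of Theorem~\ref{T:counter}]
The points $p_i^\pm=\pm Ne_i$ form a frame: given $v\neq0$, choose $i$ with $|v_i|$ maximal. We encode a sign vector $s$ by the set $S=\{i:s_i=-1\}$. Suppose that $v\neq0$ satisfies
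\begin{equation}\label{e:witness}
v_i\geq0\ \ (i\in S),\qquad v_i\leq0\ \ (i\notin S),\qquad v_j\geq-N|v_i|\ \ (\text{all }i,j).
\end{equation}
Then $p_i^{s_i}\in P_i^v$ for all $i\geq1$, so $S\notin\cS(u)$ for every lattice point $u\in P_0^v$.

Denote the vertices of $P_0$ by $q_0=(2,\dots,2)$ and $q_k=3e_k$ for $1\leq k\leq n$. In each row of the following table, $v$ satisfies \eqref{e:witness} and attains its minimum over $P_0$ at $u$. The last row uses $n\geq3$.
$$\begin{array}{c|l|l|c}
u&S&v&\langle u,v\rangle\\ \hline
q_k&\text{contains some }j\neq k&e_j&0\\
q_k&\emptyset&v_k=-N,\text{ other entries }-1&6-6n\\
q_0&\emptyset&\text{all entries }-1&-2n\\
q_0&\{k\}&v_k=\tfrac12,\text{ other entries }-1&3-2n
\end{array}$$
Thus for $k\geq1$ the only possible member of $\cS(q_k)$ is $\{k\}$, while all members of $\cS(q_0)$ have at least two elements.

Suppose that a weighted determinant has non-zero constant residue. Put $\beta_k=b_{0q_k}$ and $r_i(x_i)=b_{ip_i^+}+x_i\,b_{ip_i^-}$, where $x_1,\dots,x_n$ are variables. Consider the polynomials
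$$g_k=\det\big(\beta_k,r_1(x_1),\dots,r_n(x_n)\big)=\sum_Sw_{q_k}(S)\prod_{i\in S}x_i,\qquad0\leq k\leq n.$$
By Lemma~\ref{L:test}, $g_k=\gamma_kx_k$ with $\gamma_k\neq0$ for $k\geq1$, and $g_0$ is non-zero and has no terms of degree less than two. So $g_0,\dots,g_n$ are linearly independent, and $\beta_0,\dots,\beta_n$ is a basis of $\C^{n+1}$.

Choose $j\neq l$ with $\p^2g_0/\p x_j\p x_l\neq0$. Since $n\geq3$, there is an index $i\in\{1,\dots,n\}\setminus\{j,l\}$. Write $r_i(x_i)=\sum_{k=0}^n\alpha_k(x_i)\beta_k$. A determinant with two equal columns vanishes, so
$$\alpha_0(x_i)\,g_0+\sum_{k=1}^n\gamma_k\,\alpha_k(x_i)\,x_k=0.$$
Differentiating in $x_j$ and $x_l$ gives $\alpha_0=0$. Differentiating in $x_k$ then gives $\alpha_k=0$ for $k\neq i$, and finally $\alpha_i=0$. Hence $r_i=0$ and all the $g_k$ vanish, a contradiction.

The residue of a partition matrix is constant by Theorem~\ref{T:main}(1), so it must be zero.
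\end{proof}

For $n=1$ and $n=2$, every full-dimensional family has a partition matrix of residue $\pm1$ by \cite[Theorems 7.3 and 8.2]{KS}. So the range of dimensions in Theorem~\ref{T:counter} is exact. The obstruction in this example is not the number of parts. A simplex has illumination number $n+1$, so Theorem~\ref{T:ill} gives residue one with $n+1$ parts in each polytope, but with a form other than the determinant.

\subsection{An open set of exceptional families}
We first need a code. It comes from a standard random choice, in the spirit of \cite{EF}.

\begin{Lemma}\label{L:code}
Let $m=\lfloor(9/7)^{r/4}\rfloor$. There is a set $\mathcal C$ of $m$ words in $\{1,2,3\}^r$ with the following property. If $\alpha',\alpha,\gamma,\gamma'\in\mathcal C$ satisfy $\alpha'\neq\alpha$, $\alpha\neq\gamma$ and $\gamma\neq\gamma'$, then in some position $b$ we have $\alpha'_b\neq\alpha_b$, $\alpha_b\neq\gamma_b$ and $\gamma_b\neq\gamma'_b$.
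\end{Lemma}

\begin{proof}
Choose $m$ words independently and uniformly. Fix a quadruple of indices in which consecutive indices differ. A given position satisfies the three inequalities with probability $8/27$ if the indices are distinct, $2/9$ if the first and last coincide, and at least $4/9$ in the remaining cases. There are fewer than $m^4$ quadruples, and $m^4(7/9)^r\leq1$. So with positive probability every quadruple has a suitable position. In that event the words are also distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:stable}]
Let $r=\lfloor n/3\rfloor$, and take $\mathcal C$ and $m$ from Lemma~\ref{L:code}. Since $(9/7)^{1/12}>1.02$, we have $m\geq1.02^n$ for large $n$. Put
$$\xi_1=(0,1,-1),\qquad\xi_2=(-1,0,1),\qquad\xi_3=(1,-1,0),$$
and let $u_\alpha=(\xi_{\alpha_1},\dots,\xi_{\alpha_r},0,\dots,0)\in\R^n$ for $\alpha\in\mathcal C$. These points are vertices of a product of triangles.

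\emph{Claim. For each $s\in\{\pm1\}^n$ and all but at most one $\alpha\in\mathcal C$, there is a vector $v(s,\alpha)$ with $s_kv_k<0$ for all $k$ whose unique minimizer among the points $u_\gamma$ is $u_\alpha$.}

On $\R^3$ each functional $\pm e_k$ has a unique minimizer among $\xi_1,\xi_2,\xi_3$, and that minimizer is not $\xi_k$. So the three functionals $-s_ke_k$ belonging to the $b$-th block of coordinates select at least two different letters. Let $\theta_b$ be a letter such that the other two are selected.

Given $\alpha$, choose a functional that selects $\alpha_b$ in each block where $\alpha_b\neq\theta_b$, and let $v$ be their sum. Then $s_kv_k\leq0$ for all $k$. The point $u_\alpha$ is the unique minimizer of $v$ unless some word $\alpha'\neq\alpha$ of $\mathcal C$ differs from $\alpha$ only in positions where $\alpha_b=\theta_b$. Suppose this happens for two words $\alpha\neq\gamma$, with corresponding words $\alpha'$ and $\gamma'$. In the position given by Lemma~\ref{L:code} we get $\alpha_b=\theta_b=\gamma_b$, a contradiction. For every other word, a small perturbation of $v$ makes the sign conditions strict. This proves the claim.

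Let $c$ be the centroid of the $u_\alpha$. For a small rational $\e>0$ put
\begin{align*}
Q_0&=\conv\big(\{u_\alpha:\alpha\in\mathcal C\}\cup\{c+\e e_1,\dots,c+\e e_n\}\big),\\
Q_i&=\conv\big(\{e_i,-e_i\}\cup\{\e e_j:j\neq i\}\big),\qquad1\leq i\leq n.
\end{align*}
These polytopes are $n$-dimensional. If $\e$ is small enough, then:
\begin{itemize}
\item every $u_\alpha$ is a vertex of $Q_0$;
\item for each of the finitely many vectors $v=v(s,\alpha)$ we have $Q_0^v=\{u_\alpha\}$ and $Q_i^v=\{s_ie_i\}$ for all $i\geq1$;
\item if $|v_i|=\max_k|v_k|=1$, then $Q_i^v$ is $\{e_i\}$ or $\{-e_i\}$.
\end{itemize}
These conditions are strict inequalities between values of $v$ at vertices, with $v$ in a compact set. They persist when the vertices are moved slightly, and dilations do not affect them.

So in any family $P_0,\dots,P_n$ as in the theorem, the vertices corresponding to $\pm e_i$ form a frame, and $P_0$ has $m$ vertices $u$ whose sets $\cS(u)$ are pairwise disjoint. By Lemma~\ref{L:test} the corresponding functions $w_u$ are linearly independent. In particular these vertices lie in $m$ different parts. For a single weighted determinant, $w_u$ depends linearly on $b_{0u}\in\C^{n+1}$. Hence for a sum of $k$ weighted determinants the functions $w_u$ span a space of dimension at most $k(n+1)$. This gives $k\geq m/(n+1)$.
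\end{proof}

\section{Further Work and Conclusions}\label{S:further}

For essential families, the expressions in partial sums that have constant residue are governed by the homology of the complex $L$. Determinants of partition matrices are a special case, and they cover all full-dimensional families only in dimensions one and two.

We have not determined $k(n)$ exactly. The Hadwiger--Boltyanski conjecture in dimensions at most $n$ would give $k(n)=2^n$. This equality might be easier than the conjecture, since the families in Theorem~\ref{T:ill}(2) live in a space of dimension larger than $\dim Q$. For full-dimensional families we know only that the base of exponential growth lies between $1.02$ and $2$. Finally, the proof of Theorem~\ref{T:counter} uses the special relative position of the simplices. We do not know whether four three-dimensional polytopes in general position always have a partition matrix of residue $\pm1$.

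\end{document}
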